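# The Taxed Lottery Preparation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a reverse Easton preparation that turns a supercompact cardinal $\kappa$ into a strongly compact cardinal which is indestructible by all ${<}\kappa$-directed closed forcing but is not even $(\kappa+2)$-strong. Earlier models of full indestructibility without supercompactness use iterated Prikry forcing, which destroys all smaller strongly compact cardinals. The new preparation is as closed as one likes, so it can treat a proper class of cardinals at once. In particular, relative to a proper class of supercompact cardinals, there can be a proper class of strongly compact cardinals, every one fully indestructible and none supercompact. The iteration destroys the Mahloness of a stage exactly when that stage carries an ultrafilter which would compensate for the damage in a lifting argument.

Call a strongly compact cardinal $\kappa$ *indestructible* if it stays strongly compact after all ${<}\kappa$-directed closed set forcing. Laver [Lav78] made any supercompact cardinal indestructible, and Apter [Apt98] did so for all supercompact cardinals together. In those models the cardinals remain supercompact. Hamkins [Ham00] asked how much indestructibility strong compactness supports by itself. His lottery preparation gives a good deal, but his Impossibility Theorem shows that a preparation admitting a gap can give all of it only to a cardinal that was supercompact in the ground model.

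This leaves open whether the cardinal must be supercompact in the extension. Apter and Gitik [AptGit98] showed that it need not be: the least measurable cardinal can be strongly compact and indestructible. Their preparation iterates Prikry forcing and admits no gap. It also cannot be repeated, because Prikry forcing adds weak square sequences [CFM01] and so destroys every smaller strongly compact cardinal. For several non-supercompact cardinals, the best results we know are those of Sargsyan [Sar09], which cover Lévy collapses and, in one of his models, all directed closed posets that force the GCH at the cardinal concerned. We know of no earlier answer to either part of the following question.

**Question.** *Can two strongly compact cardinals both be indestructible while neither is supercompact? Can even one such cardinal be obtained by forcing that admits a gap?*

Both answers are yes, and the number of cardinals is unrestricted.

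**Main Theorem.** *Let $\mathcal K$ be any definable class of supercompact cardinals. There is a reverse Easton class extension satisfying ZFC in which:*

1. *The strongly compact cardinals are exactly the members of $\mathcal K$.*
2. *Every strongly compact cardinal is indestructible.*
3. *If $\kappa\in\mathcal K$ and $\mathcal K\cap\kappa$ is nonstationary in the ground model, then $\kappa$ is not $(\kappa+2)$-strong, and hence not $2^\kappa$-supercompact. No ${<}\kappa$-directed closed forcing changes this.*

Thus if $\mathcal K$ contains none of its limit points, the extension has no supercompact cardinals at all. The same method separates the two kinds of indestructibility as far as possible.

**Separation Theorem.** *If $\kappa$ is supercompact and $\rho<\kappa$, then there is a ${\le}\rho$-directed closed forcing after which $\kappa$ is still supercompact, every ${<}\kappa$-directed closed forcing preserves its strong compactness, and every such forcing that adds a new set destroys its supercompactness.*

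Apter, Gitik and Sargsyan [AGS12] made the strong compactness, but not the supercompactness, of the least strongly compact cardinal indestructible. The Separation Theorem applies above other indestructible cardinals, and every nontrivial closed forcing witnesses the difference. We also obtain an identity crisis with full indestructibility.

**Identity Crisis Theorem.** *If two supercompact cardinals are consistent, then it is consistent that the first two measurable cardinals at which the GCH holds are both strongly compact and indestructible.*

The idea is simple. After the lottery at stage $\alpha$ we would like to destroy the Mahloness of $\alpha$, and we think of this forcing as a tax. When a supercompactness embedding is lifted, the tax falls due at stage $\kappa$, and no generic filter for it is available. A $\kappa$-complete ultrafilter on the tax is an adequate substitute, if only strong compactness is wanted. Such an ultrafilter is easy to build when $\kappa$ is measurable and $2^\kappa=\kappa^+$, but we have no direct construction after arbitrary closed forcing. So we collect the tax only from stages that have one. If $\kappa$ had none, it would go untaxed and would remain supercompact, and then it would have one.

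Substituting a filter built over an ultrapower for a missing generic is the familiar device behind Magidor's method of iterated ultrapowers, as used in [AptCum00] and [Sar09]. Letting each stage test its own largeness recalls the trial by fire of Apter and Hamkins [AptHam99]. The new point is to test for the ultrafilter itself.

These results stop short of two goals. We begin with supercompact cardinals, as any preparation with a gap must, so we do not settle Hamkins's question for an arbitrary strongly compact cardinal. Nor can we remove the words "at which the GCH holds" from the last theorem.

Section one introduces the ultrafilters and section two defines the preparation. Section three proves indestructibility, section four shows that supercompactness is lost, and section five treats the identity crisis. We use the standard facts on reverse Easton iterations and lifting embeddings found in [Cum10]. A poset with a dense directed closed subset is treated as directed closed. A cardinal $\kappa$ is *$(\kappa+2)$-strong* if it is the critical point of some $j:V\to M$ with $V_{\kappa+2}\subseteq M$. A forcing *admits a gap below $\kappa$* if it factors as $\mathbb P_1*\dot{\mathbb P}_2$, where for some $\delta<\kappa$ the poset $\mathbb P_1$ is nontrivial of size less than $\delta$ and $\dot{\mathbb P}_2$ is forced to be ${\le}\delta$-strategically closed.

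## §1 Solvent Cardinals

For inaccessible $\alpha$, let $\mathbb C_\alpha$ consist of the closed bounded subsets of $\alpha$ that contain no inaccessible cardinal, ordered by end-extension. Let $\mathbb B_\alpha$ be its regular open algebra.

**Lemma 1.1.** *For every $\beta<\alpha$, the poset $\mathbb C_\alpha$ has a dense ${\le}\beta$-directed closed subset. After forcing with it, $\alpha$ is not Mahlo in any further extension.*

**Proof.** Take the empty condition together with the conditions whose maximum exceeds $\beta$. A directed family of at most $\beta$ of these is a chain. If the chain has no strongest member, then the supremum of its union lies between $\beta$ and $\alpha$ and has cofinality at most $\beta$. This supremum is not inaccessible, so adjoining it to the union gives a lower bound. The generic is a club of $\alpha$ containing no inaccessible cardinal, and forcing never creates inaccessible cardinals. $\square$

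Call $\alpha$ *solvent* if it is measurable and $\mathbb B_\alpha$ carries an $\alpha$-complete ultrafilter, meaning one closed under Boolean meets of fewer than $\alpha$ elements. Such an ultrafilter is a set of subsets of $V_\alpha$. So solvency depends only on $V_{\alpha+2}$.

**Solvency Lemma 1.2.** *A cardinal $\alpha$ is solvent in each of the following cases:*

1. *$\alpha$ is $2^\alpha$-strongly compact.*
2. *$\alpha$ is measurable and $2^\alpha=\alpha^+$.*

**Proof.** Note that $|\mathbb B_\alpha|\le 2^\alpha$.

In the first case, take $j:V\to M$ with critical point $\alpha$ and $s\in M$ such that $j``\mathbb B_\alpha\subseteq s\subseteq j(\mathbb B_\alpha)$ and $|s|^M<j(\alpha)$. By Lemma 1.1 in $M$, a single condition $c\in j(\mathbb C_\alpha)$ decides every member of $s$. Then $\{b\mid c\le j(b)\}$ is an ultrafilter. It is $\alpha$-complete because $j$ preserves meets of length less than $\alpha$.

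In the second case, let $j:V\to M$ be the ultrapower by a normal measure, and enumerate $\mathbb B_\alpha$ as $\langle b_\xi\mid\xi<\alpha^+\rangle$. The poset $j(\mathbb C_\alpha)$ has a dense subset that is ${\le}\alpha$-closed in $M$, and hence also in $V$, as $M^\alpha\subseteq M$. Build in it a descending sequence $\langle c_\xi\mid\xi<\alpha^+\rangle$ such that $c_\xi$ decides $j(b_\xi)$. The set $\{b\mid \exists\xi\ c_\xi\le j(b)\}$ is an ultrafilter. Any fewer than $\alpha$ of its members are witnessed by one $c_\xi$, so it is $\alpha$-complete. $\square$

A solvent cardinal can recover a measure that appears only after the tax is paid.

**Refund Lemma 1.3.** *Suppose that $\kappa$ is solvent and that $\mathbb C_\kappa$ forces the existence of a fine ultrafilter on the ground model subsets of $P_\kappa\lambda$ which is closed under intersections of ground model sequences of length less than $\kappa$. Then $\kappa$ is $\lambda$-strongly compact.*

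**Proof.** Let $\dot\mu$ name such an ultrafilter. The map $X\mapsto\|\check X\in\dot\mu\|$ is a Boolean homomorphism from $P(P_\kappa\lambda)$ to $\mathbb B_\kappa$. It preserves meets of length less than $\kappa$, and it sends $\{\sigma\mid\xi\in\sigma\}$ to $1$ for each $\xi<\lambda$. The preimage of a $\kappa$-complete ultrafilter on $\mathbb B_\kappa$ is therefore a fine measure on $P_\kappa\lambda$. $\square$

## §2 The Taxed Lottery Preparation

A lottery needs a bound on the size of its entries. For a Mahlo cardinal $\alpha$ that is not supercompact, let $f(\alpha)$ be the least $\beth$-fixed point $\eta>\alpha$ such that $\alpha$ is not $\eta$-supercompact. For supercompact $\alpha$, let $f(\alpha)$ be the least $\beth$-fixed point above $\alpha$. The following facts are standard.

**Lemma 2.1.** *Suppose that $\kappa$ is supercompact.*

1. *$f(\alpha)<\kappa$ for every Mahlo $\alpha<\kappa$.*
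2. *For every $\beth$-fixed point $\eta>\kappa$ of cofinality at least $\kappa$, there is an $\eta$-supercompactness embedding $j:V\to M$ such that $\kappa$ is not supercompact in $M$ and $f^M(\kappa)=\eta$.*

**Proof.** The first statement holds because $V_\kappa\prec_{\Sigma_2}V$, so that a cardinal which is $\gamma$-supercompact for all $\gamma<\kappa$ is supercompact.

For the second, note that $\eta^{<\kappa}=\eta$. Choose a normal fine measure on $P_\kappa\eta$ whose ultrapower $j:V\to M$ makes $j(\kappa)$ least. Since $M^\eta\subseteq M$, the model $M$ contains $V_\eta$, all subsets of $P_\kappa\eta$, and all functions from $P_\kappa\eta$ to $\kappa$. A normal fine measure on $P_\kappa\eta$ in $M$ would thus be one in $V$. Its ultrapower would send $\kappa$ below $((2^\eta)^+)^M<j(\kappa)$, contrary to our choice. So $\kappa$ is not $\eta$-supercompact in $M$. The measures on $P_\kappa\gamma$ for $\gamma<\eta$ all lie in $V_\eta\subseteq M$, and so $f^M(\kappa)=\eta$. $\square$

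To remove unwanted strongly compact cardinals, we use the usual forcing $\mathbb N(\theta,\alpha)$, for regular $\alpha<\theta$, which adds by initial segments a nonreflecting stationary subset of $\theta$ consisting of ordinals of cofinality $\alpha$. It is ${<}\alpha$-directed closed and $\theta$-strategically closed, so it adds no sequences of length less than $\theta$. By a theorem of Solovay (see [SRK78]), no cardinal in $(\alpha,\theta]$ is strongly compact when such a set exists.

Fix an infinite cardinal $\rho$ and a class $\mathcal K$ of supercompact cardinals above $\rho$. By recursion, call $\alpha$ a *stage* if

- $\alpha$ is a Mahlo cardinal above $\rho$,
- $\alpha\notin\mathcal K$, and
- $f(\beta)<\alpha$ for every stage $\beta<\alpha$.

The *taxed lottery preparation* $\mathbb P$ is the reverse Easton iteration, with direct limits at inaccessible cardinals and inverse limits elsewhere, that is nontrivial only at stages. At a stage $\alpha$ it performs three steps over $V[G_\alpha]$.

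1. **The lottery.** Force with the lottery sum [Ham00] of all ${<}\alpha$-directed closed posets of rank less than $f(\alpha)$. The generic selects one of these posets, the *winner*, and forces with it.
2. **The tax.** If $\alpha$ is solvent in the resulting model, force with $\mathbb C_\alpha$. Otherwise do nothing.
3. **The marker.** Force with $\mathbb N(f(\alpha)^+,\alpha)$.

The function $f$ and the class of stages are computed in $V$. Solvency is evaluated after the lottery.

**Factor Lemma 2.2.**

1. *If $\alpha$ is a stage or a member of $\mathcal K$, then $\mathbb P_\alpha$ is $\alpha$-c.c. of size at most $\alpha$, and $\alpha$ is inaccessible in $V[G_\alpha]$.*
2. *For every infinite cardinal $\nu$, the forcing that follows $\mathbb P_{\nu+1}$ is ${\le}\nu$-directed closed in $V[G_{\nu+1}]$, and so is each of its initial segments.*
3. *If $\alpha$ is a stage, then the forcing that follows the tax at $\alpha$ adds no subsets of $f(\alpha)$, and the forcing that follows the marker adds no subsets of $f(\alpha)^+$.*

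**Proof.** The forcing at a stage $\beta$ is smaller than the first inaccessible cardinal above $f(\beta)$. A stage or member of $\mathcal K$ is Mahlo and lies above $f(\beta)$ for all earlier stages $\beta$, by the definition of stages and Lemma 2.1. Statement 1 follows as usual.

At a stage $\alpha>\nu$, each of the three steps has a dense ${\le}\nu$-directed closed subset containing the trivial condition, using Lemma 1.1 for the tax. Also $\mathbb P_{\nu+1}$ is smaller than the first stage above $\nu$. The usual factorization of reverse Easton iterations now gives statement 2.

Statement 3 follows from statement 2 and the strategic closure of the marker, since the next stage is an inaccessible cardinal above $f(\alpha)$. $\square$

Since its tails are increasingly closed, $\mathbb P$ preserves ZFC.

**Insolvency Lemma 2.3.** *No stage $\alpha$ is solvent in $V[G]$, or in any $V[G_\gamma]$ with $\gamma>\alpha$.*

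**Proof.** If $\alpha$ is solvent after its lottery, then it is taxed and is never again Mahlo. Otherwise it is not taxed. The winner has size less than the strong limit cardinal $f(\alpha)$, so $2^\alpha<f(\alpha)$ after the lottery. By the Factor Lemma, the remaining forcing does not change $V_{\alpha+2}$, and $\alpha$ stays insolvent. $\square$

## §3 Indestructibility After the Taxed Lottery Preparation

We first consider one cardinal and the part of the preparation below it.

**Indestructibility Theorem 3.1.** *Suppose that $\kappa\in\mathcal K$ and that $G_\kappa\subseteq\mathbb P_\kappa$ is $V$-generic. Then $\kappa$ is strongly compact and indestructible in $V[G_\kappa]$.*

**Proof.** Let $\mathbb Q\in V[G_\kappa]$ be ${<}\kappa$-directed closed, possibly trivial. Let $g\subseteq\mathbb Q$ be $V[G_\kappa]$-generic, and put $V^*=V[G_\kappa][g]$. The cardinal $\kappa$ is inaccessible in $V^*$. Define in $V^*$
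$$\mathbb T=\begin{cases}\mathbb C_\kappa&\text{if $\kappa$ is solvent in $V^*$,}\\ \text{the trivial forcing}&\text{otherwise.}\end{cases}$$

*Claim. For every $\lambda\ge\kappa$, the poset $\mathbb T$ forces over $V^*$ that there is a fine ultrafilter on $P(P_\kappa\lambda)^{V^*}$ which is $\kappa$-complete for sequences in $V^*$.*

Fix $\lambda$, and let $t\subseteq\mathbb T$ be any $V^*$-generic filter. Choose in $V$ a $\beth$-fixed point $\eta$ of cofinality at least $\kappa$, above $\lambda$ and above the rank of a name for $\mathbb Q$. Let $j:V\to M$ be as in Lemma 2.1. Then $V_\eta$ and $j\restriction V_\eta$ belong to $M$, and $j(\kappa)>\eta$. Because $\mathbb P_\kappa*\dot{\mathbb Q}$ is small relative to $\eta$, the models $V[G_\kappa]$ and $M[G_\kappa]$ agree up to rank $\eta$, and so do $V^*$ and $M[G_\kappa][g]$.

The iteration $j(\mathbb P_\kappa)$ begins with $\mathbb P_\kappa$. In $M$, the cardinal $\kappa$ is Mahlo and lies above $f(\beta)$ for all earlier stages $\beta$. It does not belong to $j(\mathcal K\cap\kappa)$, because it is not supercompact in $M$. So $\kappa$ is a stage of $j(\mathbb P_\kappa)$.

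Since $f^M(\kappa)=\eta$, the poset $\mathbb Q$ is an entry in the lottery at this stage. We work below the condition that makes it the winner, and we use $g$ as its generic. Solvency depends only on $V_{\kappa+2}$, so $\kappa$ is solvent in $M[G_\kappa][g]$ exactly when it is solvent in $V^*$. The tax at stage $\kappa$ is therefore precisely $\mathbb T$. Thus $j(\mathbb P_\kappa)$ factors below our condition as
$$\mathbb P_\kappa*\dot{\mathbb Q}*\dot{\mathbb T}*\dot{\mathbb R},$$
where, by the Factor Lemma in $M$, the forcing $\mathbb R$ adds no subsets of $\eta$ to $M[G_\kappa][g][t]$.

Force over $V^*[t]$ to add a generic $H\subseteq\mathbb R$. Conditions in $\mathbb P_\kappa$ have bounded support, so $j$ lifts to
$$j:V[G_\kappa]\to M[j(G_\kappa)],\qquad j(G_\kappa)=G_\kappa*g*t*H.$$
From $j\restriction V_\eta$, $G_\kappa$ and $j(G_\kappa)$, the target model computes $j\restriction\mathbb Q$. It also contains $g$, and hence $j``g$. This is a directed subset of $j(\mathbb Q)$ of size less than $j(\kappa)$, so it has a lower bound. Force below that bound to add $j(g)$, and lift again to
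$$j:V^*\to M[j(G_\kappa)][j(g)].$$
Let
$$\mu=\{X\in P(P_\kappa\lambda)^{V^*}\mid j``\lambda\in j(X)\}.$$
This is a fine ultrafilter, $\kappa$-complete for sequences in $V^*$.

Every $X\in P(P_\kappa\lambda)^{V^*}$ has a name $\dot X\in V_\eta$, and $j(X)$ is the value of $j(\dot X)$ under $j(G_\kappa)*j(g)$. Since $j\restriction V_\eta\in M$, it follows that $\mu\in M[j(G_\kappa)][j(g)]$. Now $\mu$ is a subset of $P(P_\kappa\lambda)^{V^*}$, which belongs to $M[G_\kappa][g]$ and has size less than $\eta$ there. Neither $\mathbb R$ nor the ${<}j(\kappa)$-closed forcing $j(\mathbb Q)$ adds such a subset. So
$$\mu\in M[G_\kappa][g][t]\subseteq V^*[t].$$
As $t$ was arbitrary, this proves the claim.

Suppose now that $\kappa$ is not solvent in $V^*$. Then $\mathbb T$ is trivial, and the claim says that $\kappa$ is $\lambda$-strongly compact in $V^*$ for every $\lambda$. By the Solvency Lemma, $\kappa$ is then solvent in $V^*$, a contradiction.

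So $\kappa$ is solvent in $V^*$, and $\mathbb T=\mathbb C_\kappa$. By the claim and the Refund Lemma, applied in $V^*$, the cardinal $\kappa$ is $\lambda$-strongly compact there for every $\lambda$. $\square$

The proof assumes nothing about the GCH or about the large cardinals above $\kappa$. So it applies to all members of $\mathcal K$ at once.

**Indestructibility Theorem 3.2.** *If $G\subseteq\mathbb P$ is $V$-generic, then every $\kappa\in\mathcal K$ is strongly compact and indestructible in $V[G]$.*

**Proof.** Let $\mathbb Q\in V[G]$ be ${<}\kappa$-directed closed, let $g\subseteq\mathbb Q$ be $V[G]$-generic, and fix $\lambda\ge\kappa$. Choose a cardinal $\nu$ at least as large as $|\mathbb Q|$ and $\lambda^{<\kappa}$, as computed in $V[G]$. We may assume that the conditions of $\mathbb Q$ are ordinals below $\nu$. By the Factor Lemma, $\mathbb Q$ lies in $V[G_{\nu+1}]$ and is ${<}\kappa$-directed closed there.

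Since $\kappa$ is not a stage, $V[G_{\nu+1}][g]$ is an extension of $V[G_\kappa]$ by ${<}\kappa$-directed closed forcing. By Theorem 3.1, it contains a fine measure on $P_\kappa\lambda$. The rest of $\mathbb P$ is ${\le}\nu$-closed in $V[G_{\nu+1}]$, and $|\mathbb Q|\le\nu$. By Easton's lemma, it adds no $\nu$-sequences to $V[G_{\nu+1}][g]$. In particular it adds no elements or subsets of $P_\kappa\lambda$, and no short sequences of such subsets. So the measure is still a fine measure in $V[G][g]$. $\square$

## §4 The Loss of Supercompactness

The members of $\mathcal K$ are solvent and the stages are not. This failure of reflection rules out supercompactness.

**Theorem 4.1.** *Suppose that $\kappa\in\mathcal K$ and that $\mathcal K\cap\kappa$ is nonstationary in $V$. Let $\overline V$ be an extension of $V[G]$ or of $V[G_\kappa]$ by ${<}\kappa$-directed closed set forcing, possibly trivial. Then $\kappa$ is not $(\kappa+2)$-strong in $\overline V$.*

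**Proof.** Let $S$ be the set of stages below $\kappa$. The models $\overline V$ and $V[G_\kappa]$ have the same $V_\kappa$. So the following two statements hold in $\overline V$, the first by the Insolvency Lemma and the second because Mahloness is downward absolute.

- No member of $S$ is solvent.
- If $\alpha\in(\rho,\kappa)$ is Mahlo, $\alpha\notin\mathcal K\cap\kappa$, and $f(\beta)<\alpha$ for all $\beta\in S\cap\alpha$, then $\alpha\in S$.

Suppose that $j:\overline V\to\overline M$ has critical point $\kappa$ and $\overline V_{\kappa+2}\subseteq\overline M$. Then $\kappa$ is Mahlo in $\overline M$. Since a club of $\kappa$ avoids $\mathcal K$, we have $\kappa\notin j(\mathcal K\cap\kappa)$. For $\beta\in j(S)\cap\kappa=S$ we have $j(f\restriction S)(\beta)=f(\beta)<\kappa$. By elementarity, $\kappa\in j(S)$, and so $\kappa$ is not solvent in $\overline M$.

But $\kappa$ is strongly compact in $\overline V$ by section three, and therefore solvent there. The two models have the same $V_{\kappa+2}$, so this is a contradiction. $\square$

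**Theorem 4.2.** *Every strongly compact cardinal of $V[G]$ above $\rho$ belongs to $\mathcal K$.*

**Proof.** Let $\gamma>\rho$ be strongly compact in $V[G]$. Then $\gamma$ is Mahlo in $V$. It is solvent in $V[G]$, so it is not a stage. If $\gamma\notin\mathcal K$, there must therefore be a stage $\alpha<\gamma$ with $\gamma\le f(\alpha)$. The marker at $\alpha$ added a nonreflecting stationary subset of $f(\alpha)^+$ consisting of ordinals of cofinality $\alpha$. By the Factor Lemma, this set is still stationary and nonreflecting in $V[G]$. This contradicts Solovay's theorem. $\square$

Taking $\rho=\omega$, Theorems 3.2, 4.1 and 4.2 prove the Main Theorem.

If $\kappa\in\mathcal K$, then $\mathbb P_\kappa$ admits a gap below $\kappa$. Indeed, the forcing at the first stage is nontrivial, of some size $\nu$ less than the second stage, and everything after it is ${\le}\nu^+$-closed. So the preparation complements the Impossibility Theorem, which says that if $\kappa$ is measurable after forcing with a gap below $\kappa$, and remains measurable after every $\mathrm{coll}(\kappa,\theta)$, then $\kappa$ was supercompact [Ham00, §5].

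**Corollary 4.3.** *The following are equivalent:*

1. *$\kappa$ is supercompact.*
2. *In some extension by set forcing with a gap below $\kappa$, the cardinal $\kappa$ is strongly compact and indestructible but not supercompact.*

**Proof.** For the forward direction, take $\mathcal K=\{\kappa\}$ and apply Theorems 3.1 and 4.1 to $V[G_\kappa]$. The converse is the Impossibility Theorem. $\square$

A small change in the tax keeps $\kappa$ supercompact until the first new set is added. We use the Gap Forcing Theorem [Ham01] in the following form. Suppose that $V[G]$ is obtained by forcing with a gap below $\kappa$, and that $j:V[G]\to M[j(G)]$ is an ultrapower embedding in $V[G]$ with critical point $\kappa$, where $M$ is the image of $V$. Then $M=V\cap M[j(G)]$.

**Separation Theorem 4.4.** *If $\kappa$ is supercompact and $\rho<\kappa$, then there is a ${\le}\rho$-directed closed forcing after which $\kappa$ is supercompact and its strong compactness is indestructible, while every ${<}\kappa$-directed closed forcing that adds a new set destroys its supercompactness.*

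**Proof.** Force with $\mathbb P_\kappa$ for $\mathcal K=\{\kappa\}$, modified by one exemption. A stage $\alpha$ is not taxed if it is not supercompact in $V$ and the generic filter for its winner already lies in $V[G_\alpha]$. The Factor Lemma is unaffected. Let $V^*=V[G_\kappa][g]$ be an extension of $V[G_\kappa]$ by ${<}\kappa$-directed closed forcing $\mathbb Q$.

Consider the proof of Theorem 3.1. There $\kappa$ is not supercompact in $M$, and $g\in M[G_\kappa]$ if and only if $g\in V[G_\kappa]$. If $g\in V[G_\kappa]$, then stage $\kappa$ is exempt, and so each $\mu$ constructed in that proof lies in $V^*$. These measures are normal, being derived from $j``\lambda$. Thus $\kappa$ is supercompact in $V[G_\kappa]$. If $g\notin V[G_\kappa]$, then the exemption does not apply, and the proof shows without change that $\kappa$ is strongly compact in $V^*$.

It remains to show that $\kappa$ is not supercompact in $V^*$ when $g\notin V[G_\kappa]$. Suppose that it is. Choose a set of ordinals $x\in V^*\setminus V[G_\kappa]$, and a $\beth$-fixed point $\lambda$ of $V^*$ above $\kappa$ and $\sup x$. Let
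$$j:V^*\to M^*=M[j(G_\kappa)][j(g)]$$
be the ultrapower by a normal fine measure on $P_\kappa\lambda$. Then $V^*_\lambda\subseteq M^*$. The forcing $\mathbb P_\kappa*\dot{\mathbb Q}$ admits a gap below $\kappa$, so $M=V\cap M^*$. In particular $V_\lambda\subseteq M\subseteq V$.

As before, $\kappa$ is a stage of $j(\mathbb P_\kappa)$. It is solvent in $M^*$, so it was not taxed. The forcing after its lottery therefore did not change $V_{\kappa+2}$, and $\kappa$ was already solvent when the tax was assessed. So $\kappa$ was exempt. This means that $\kappa$ is not supercompact in $M$ and that its winner added nothing to $M[G_\kappa]$.

Since $V_\lambda\subseteq M$, the cardinal $\kappa$ is $\gamma$-supercompact in $M$ for all $\gamma<\lambda$. Hence $f^M(\kappa)\ge\lambda$. By the Factor Lemma and the closure of $j(\mathbb Q)$, no later forcing adds a bounded subset of $\lambda$. So $x\in M[G_\kappa]\subseteq V[G_\kappa]$, contrary to the choice of $x$. $\square$

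## §5 An Identity Crisis

When no inaccessible cardinal lies between a stage $\alpha$ and $f(\alpha)$, the preparation visits every Mahlo cardinal, and $\kappa$ becomes the first solvent cardinal above $\rho$. We combine this with the theorem of Apter and Gitik [AptGit98] that a supercompact cardinal $\kappa$ can be made strongly compact, indestructible and the least measurable cardinal by forcing of size $\kappa$.

**Identity Crisis Theorem 5.1.** *If two supercompact cardinals are consistent, then it is consistent that there are indestructible strongly compact cardinals $\kappa_1<\kappa_2$ such that:*

1. *$\kappa_1$ is the least measurable cardinal.*
2. *$\kappa_1$ and $\kappa_2$ are the first two measurable cardinals $\alpha$ with $2^\alpha=\alpha^+$.*
3. *$\kappa_1$ and $\kappa_2$ are the first two cardinals $\alpha$ that are $2^\alpha$-strongly compact.*

**Proof.** Let $\kappa_1<\kappa_2$ be supercompact. By passing to a rank initial segment if necessary, we may assume that no $V_\gamma$ with $\gamma$ inaccessible has two supercompact cardinals. Then no cardinal $\alpha>\kappa_1$ is $\eta$-supercompact for all $\eta$ below an inaccessible $\gamma>\alpha$.

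Perform the Apter–Gitik preparation of $\kappa_1$, followed by $\mathrm{Add}(\kappa_1^+,1)$, and call the result $V_1$. There $\kappa_1$ is the least measurable cardinal, it is strongly compact and indestructible, and $2^{\kappa_1}=\kappa_1^+$. This forcing is smaller than the next inaccessible cardinal, so by the Lévy–Solovay theorem [LevSol67] it does not change the degree of supercompactness of any larger cardinal. So in $V_1$ the cardinal $\kappa_2$ is supercompact, and for each Mahlo $\alpha\in(\kappa_1,\kappa_2)$ the value $f(\alpha)$ lies below the next inaccessible cardinal.

Over $V_1$, take $\rho=\kappa_1$ and $\mathcal K=\{\kappa_2\}$. Every Mahlo cardinal in $(\kappa_1,\kappa_2)$ is then a stage. Force with $\mathbb P_{\kappa_2}$ and then with $\mathrm{Add}(\kappa_2^+,1)$.

The combined forcing is ${\le}\kappa_1$-directed closed. So $\kappa_1$ remains the least measurable cardinal, strongly compact and indestructible, with $2^{\kappa_1}=\kappa_1^+$. By Theorem 3.1, $\kappa_2$ is strongly compact and indestructible, and we have forced $2^{\kappa_2}=\kappa_2^+$.

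Finally, any measurable cardinal between $\kappa_1$ and $\kappa_2$ was Mahlo in $V_1$. It is therefore a stage, and so it is insolvent. By the Solvency Lemma, it violates the GCH and is not $2^\alpha$-strongly compact. $\square$

The only measurable cardinals that can remain between $\kappa_1$ and $\kappa_2$ are stages that were measurable but insolvent after their lotteries. We do not see how to tax them, since the proof of Theorem 3.1 depends on an insolvent stage being left alone.

**Question 5.2.** *Can the first two measurable cardinals both be strongly compact and indestructible?*

Of the questions that close [Ham00], the one about $\mathrm{Add}(\kappa,\delta)$ was answered affirmatively by Usuba [ADU21], starting from a strongly compact cardinal alone. The one about collapses is untouched by our methods, since the Impossibility Theorem applies to them.

**Question 5.3** (Hamkins). *Can every strongly compact cardinal $\kappa$ be made indestructible by $\mathrm{coll}(\kappa,\kappa^+)$?*
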